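\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\mc}{\mathcal}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\eps}{\epsilon}
\newcommand{\Hm}{\operatorname{Hm}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp crossing asymptotics for the metric graph GFF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Gaussian free field (GFF) on the metric graph of a rectangle in $\delta\Z^2$. For zero boundary condition, Ding, Wirth and Wu showed that a positive horizontal crossing has probability $O(|\log\delta|^{-1/2})$ and conjectured that the true order is $|\log\delta|^{-2}$. We prove the conjecture and identify the constant: the probability is asymptotic to $\frac14\log(\frac1{1-q})\,|\log\delta|^{-2}$, where $q$ is the cross-ratio of the rectangle. We also obtain an exponential limit law for the mass of the crossing cluster next to each side. For alternating boundary conditions, we show that a closed pivotal edge exists with probability of exact order $|\log\delta|^{-1}$.

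\noindent\textbf{Keywords.} Gaussian free field, metric graph, crossing event, conformal invariance, pivotal edge.
\end{abstract}

\section{Introduction}

In this paper we determine how fast the crossing probability of a rectangle decays for the zero-boundary metric graph GFF. The decay is logarithmic, with an explicit conformally invariant constant. We first recall the setting of \cite{DWW} and then state the results.

For $L>0$, let $R_L=(0,L)\times(0,1)\subset\mathbb C$, with corners $a,b,c,d$ in counter-clockwise order and $b=0$. Let $V_\delta=R_L\cap\delta\Z^2$. We write $\partial V_\delta$ for the vertices of $V_\delta$ with a neighbor outside $V_\delta$, and $V_\delta^o=V_\delta\setminus\partial V_\delta$. The discrete GFF on $V_\delta$ is the Gaussian process whose mean is the harmonic extension of its boundary condition, and whose covariance is the expected number of visits of simple random walk killed on $\partial V_\delta$. The metric graph GFF $\tilde\phi_\delta$ of \cite{Lupu} extends it to the edges by conditionally independent bridges of a Brownian motion that has variance $4$ over one edge.

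Let $A$ and $B$ be the leftmost and rightmost columns of $V_\delta^o$. For zero boundary condition, the crossing event $\{A\stackrel{\tilde\phi_\delta>0}{\longleftrightarrow}B\}$ is the event that some connected component of $\{\tilde\phi_\delta>0\}$ meets both $A$ and $B$. We call such a component a crossing cluster. Ding, Wirth and Wu \cite[Theorem~1.1]{DWW} bounded the probability of this event by $C|\log\delta|^{-1/2}$, and conjectured in their introduction that the optimal estimate is $|\log\delta|^{-2}$. Our main result gives the exact asymptotics. Let $\varphi$ be a conformal map from $R_L$ onto the upper half-plane $\HH$ with $\varphi(a)<\varphi(b)<\varphi(c)<\varphi(d)$, and set
\[
q=\frac{(\varphi(b)-\varphi(a))(\varphi(d)-\varphi(c))}{(\varphi(c)-\varphi(a))(\varphi(d)-\varphi(b))}.
\]

\begin{theorem}\label{thm:main}
Let $L>0$ and let $\tilde\phi_\delta$ have zero boundary condition. For every $\eps>0$, as $\delta\to0$,
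\[
\PP\Big(A\stackrel{\tilde\phi_\delta>0}{\longleftrightarrow}B\Big)
=\frac{\log\frac1{1-q}}{4\,|\log\delta|^{2}}\Big(1+O\big(|\log\delta|^{-1/2+\eps}\big)\Big).
\]
\end{theorem}

The constant $\frac14\log\frac1{1-q}$ equals $2\sum_{k\text{ odd}}(k\sinh(k\pi L))^{-1}$. For the square it is $\frac14\log 2$. We can also describe how the crossing cluster meets the two sides.

\begin{theorem}\label{thm:exp}
In the setting of Theorem~\ref{thm:main}, condition on the crossing event. With probability tending to one there is a unique crossing cluster $\mc C$, and
\[
\frac{\sqrt{\pi/8}}{|\log\delta|}\Big(\sum_{u\in\mc C\cap A}\tilde\phi_\delta(u),\ \sum_{v\in\mc C\cap B}\tilde\phi_\delta(v)\Big)
\]
converges in law to a pair of independent exponential variables of mean one.
\end{theorem}

Next, consider the alternating boundary condition, equal to $\lambda>0$ on the left and right sides of $\partial V_\delta$ and to $-\lambda$ on the top and bottom. An edge is open if $\tilde\phi_\delta\ge0$ on all of it, and closed otherwise. An edge is closed pivotal if no open path joins the left and right sides, but declaring this edge open creates one. It was shown in \cite[Theorem~1.4]{DWW} that such an edge exists with probability at most $C|\log\delta|^{-1/2}$. We find the correct order.

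\begin{theorem}\label{thm:piv}
Let $L,\lambda>0$ and let $\tilde\phi_\delta$ have alternating boundary condition. There exist $c,C,\delta_0>0$, depending on $L$ and $\lambda$, such that for $\delta\le\delta_0$,
\[
\frac{c}{|\log\delta|}\le\PP(\text{there exists a closed pivotal edge})\le\frac{C}{|\log\delta|}.
\]
\end{theorem}

We mention the closest related work. In the continuum, Schramm and Zhou \cite{SZ} showed that $\mathrm{SLE}_4$ comes within distance $\eps$ of a boundary interval with probability of order $|\log\eps|^{-1}$. This suggests one logarithm for each side of the rectangle, but convergence results for clusters such as \cite{ALS} do not control events at the lattice scale. On the metric graph, Bi, Gao, Nolin and Qian \cite{BGNQ} obtained up-to-constants estimates for boundary two-arm and bulk four-arm events. The exponents are $1$ and $2$, so union bounds give no decay for our events. Bi, Gao and Li \cite{BGL} proved the bound $O(|\log\delta|^{-1})$ for a different event, namely that the center of a box is connected to its inner boundary. Nonzero limits of connection probabilities for special boundary values are studied in \cite{LiuWu,KPS}. To our knowledge, the orders in Theorems~\ref{thm:main} and~\ref{thm:piv} had not been established.

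The proof of Theorem~\ref{thm:main} goes as follows. The covariance between the sums of the field over $A$ and over $B$ is of order one, and only clusters meeting both columns contribute to it. We reveal the lowest path of a crossing cluster and consider the conditional mean of the sum of the field over the part of $A$ above this path. We call this mean the flux. The main step is to show that the flux is concentrated around an explicit multiple of $|\log\delta|$. The crossing probability is then obtained by dividing half the covariance by the square of this value. To prove concentration we compute the Laplace transform of the flux, using a shift of the boundary condition and a conformal identity.

The paper is organized as follows. Section~\ref{sec:pre} collects the tools. In Section~\ref{sec:rep} we show that the field cannot be small on most of an explored path. Section~\ref{sec:flux} proves concentration of the flux. Theorems~\ref{thm:main} and~\ref{thm:exp} are proved in Section~\ref{sec:cross}, and Theorem~\ref{thm:piv} in Section~\ref{sec:piv}.

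\subsection*{Discussion of future directions}
\begin{itemize}
\item We expect the probability in Theorem~\ref{thm:piv}, multiplied by $|\log\delta|$, to converge. Our method would need a version of Section~\ref{sec:flux} along the rough boundary of a cluster.
\item We do not know the true size of the error term in Theorem~\ref{thm:main}.
\item Our results concern the metric graph only. We do not address the question in \cite{DWW} about the limit of the zero-boundary crossing probability for the discrete GFF.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\textit{Notation.} We write $n=|\log\delta|$ and always take $\delta$ small. We rescale the lattice so that $V=\{0,\dots,N\}\times\{0,\dots,M\}$, where $N=L/\delta+O(1)$ and $M=1/\delta+O(1)$. The corners and the edges inside $\partial V$ play no role, and we delete them. The resulting metric graph is $\tilde V$. We work with $\phi=\tilde\phi_\delta/2$, so that edges have length one and carry standard Brownian bridges. The covariance of $\phi$ on $V^o$ is then $G=(-\Delta)^{-1}$, where $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$.

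A set of vertices used as an argument is summed over. For instance, $\phi(U)=\sum_{x\in U}\phi(x)$ and $G(z,U)=\sum_{x\in U}G(z,x)$. The constants $c,C>0$ may change from line to line and depend only on $L$, $\lambda$ and any displayed subscript.

\subsection{Random walk estimates}

We use the following standard facts about simple random walk $S$ on $\Z^2$; see \cite[Chapters~5, 6 and~8]{LL}, and \cite[Theorem~8.1.2]{LL} for the first.
\begin{itemize}
\item[(R1)] From $z$ with $\Im z\ge1$, the walk first hits $\R$ at $0$ with probability $\frac{\Im z}{\pi|z|^2}(1+O(|z|^{-1}))$.
\item[(R2)] From $z$, it travels distance $\rho$ before hitting $\R$ with probability at most $C\,\Im z/\rho$. From $i$, it leaves $(-\rho,\rho)\times(0,\rho)$ through the top with probability at least $c/\rho$.
\item[(R3)] (Beurling estimate.) From within distance $s\ge1$ of an infinite connected subgraph, it travels distance $\rho$ before hitting that subgraph with probability at most $C(s/\rho)^{1/2}$. The analogue holds for planar Brownian motion.
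\item[(R4)] If $f$ is discrete harmonic in a disc of radius $\rho$, its second differences at the center are at most $C\rho^{-2}\sup|f|$.
\end{itemize}
For $U\subset A$ and $z\in V^o$, $G(z,U)$ is the probability that the walk from $z$ first hits $\partial V$ at the left neighbor of a vertex of $U$. Hence $G(z,U)\le1$, and (R1) gives
\begin{equation}\label{eq:G1}
G(x,z)\le C\,\Re z\,(1+|x-z|)^{-2},\qquad x\in A.
\end{equation}
Similarly, for $v\in B$ we have $G(\cdot,v)\le C\delta$ on $\{\Re z\le 3N/4\}$. We extend $G(\cdot,v)$ by odd reflection across the left, top and bottom sides and apply (R2) and (R4). For $u\in A$ and $\Re z\le N/2$, this gives
\begin{equation}\label{eq:G2}
G(z,v)\le C\delta^2\,\Re z,\qquad G(z,v)=\Re z\,\big(G(u,v)+O(\delta^3|z-u|)\big).
\end{equation}

\subsection{Metric graph GFF}

Let $K\subset\tilde V$ be compact with finitely many components. For Brownian motion on $\tilde V$ killed on $K\cup\partial V$, we denote by $G_K$ the Green's function and by $\Hm(x,z;K)$ the probability that, started from $x$, it is killed at $z$. For $U\subset V^o$ we set
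\[
\capa_U(K)=G(U,U)-G_K(U,U)=\sum_z\Hm(U,z;K)G(z,U),
\]
which is increasing in $K$.

A random set $K$ of this type is optional if, for every open $O$, the event $\{K\subset O\}$ is determined by $\phi|_O$. The strong Markov property \cite{Lupu} says that, given the $\sigma$-field $\mc F_K$ of an optional set, the field off $K$ is a GFF with covariance $G_K$ and boundary values $\phi|_{K\cup\partial V}$. We mostly apply it to closures of unions of sign clusters. The field vanishes at their boundary points outside $\partial V$.

We write $u\lra v$ if $u$ and $v$ are joined by a lattice path in $V^o$ on whose edges $\phi>0$. The next lemma collects known facts from \cite{Lupu}.

\begin{lemma}\label{lem:basic}
Let $K$ be deterministic and let $\phi$ be a GFF off $K$.
\begin{itemize}
\item[(a)] If the boundary values are non-negative, and $\mc K$ is the union of the positive clusters of the points with positive boundary value, then $\E[\phi(x)\one_{x\in\mc K}]=\E[\phi(x)]$.
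\item[(b)] If the boundary values are zero, then $\E[\phi(u)\phi(v);u\lra v]=\frac12G_K(u,v)$.
\item[(c)] If the boundary values are zero, the probability that some sign cluster meets both $A$ and $B$ is largest for $K=\emptyset$.
\item[(d)] If the boundary values are zero and $K=\emptyset$, then for $u\in A$ and $v\in B$,
\[
\PP(u\lra v\mid\phi(u),\phi(v))\le C\delta^2|\phi(u)\phi(v)|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Given $\mc K$ in (a), or the sign cluster of $u$ in (b), the remaining field is symmetric. This proves both statements. The same symmetry shows that, if $f$ is the density of $(\phi(u),\phi(v))$, its density on $\{u\lra v\}$ is $f(x,y)-f(x,-y)$ for $x,y>0$. This equals $f(x,y)(1-e^{-2\beta xy})$ with $\beta=G(u,v)/(G(u,u)G(v,v)-G(u,v)^2)\le C\delta^2$, which proves (d). Finally, the sign clusters have the law of the clusters of the metric graph loop soup of intensity $1/2$ \cite{Lupu}. The soup off $K$ is obtained by deleting loops, which proves (c).
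\end{proof}

For $U\subset A$ and $t\in\R$, let $\E^{t,U}$ refer to the field with boundary value $t$ on the left neighbors of $U$ and zero on the rest of $\partial V$. Its mean on $V^o$ is $tG(\cdot,U)$. For a function $\Psi$ of the field on the edges inside $V^o$, the Cameron--Martin formula reads
\begin{equation}\label{eq:CM}
\E^{t,U}[\Psi]=\E\big[\Psi\,e^{t\phi(U)-t^2G(U,U)/2}\big],
\end{equation}
where $\E$ refers to zero boundary condition.

\subsection{Lowest paths and their flux}\label{sec:low}

A crosscut is a self-avoiding lattice path from the left side to the right side whose other vertices lie in $V^o$. Let $H(\gamma)$ be the set of points of $\tilde V$ on or below a crosscut $\gamma$. The union of two crosscuts $\gamma,\gamma'$ contains a crosscut lying in $H(\gamma)\cap H(\gamma')$, their lower envelope. So a non-empty family of crosscuts that is closed under lower envelopes has a lowest element.

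Let $\phi$ have zero boundary condition, and let $u\in A$ and $v\in B$. On $\{u\lra v\}$, let $\gamma_{u,v}$ be the lowest crosscut whose first edge ends at $u$, whose last edge starts at $v$, and on whose other edges $\phi>0$. The event $\{\gamma_{u,v}=\gamma\}$ is determined by the field on $H(\gamma)$. Let $\mc H_{u,v}$ be the $\sigma$-field generated by $\{u\lra v\}$ and, on that event, by $\gamma_{u,v}$ and the field on $H(\gamma_{u,v})$.

Let $A^u$ be the set of vertices of $A$ at or above $u$, and define $B^v$ similarly. These vertices lie on or above $\gamma_{u,v}$. By the Markov property, for $U\subset A^u$ or $U\subset B^v$, the conditional law of $\phi(U)$ given $\mc H_{u,v}$ is Gaussian with mean $F_U$ and variance $G(U,U)-Q_U$, where
\[
F_U=\sum_{z\in\gamma_{u,v}}\Hm(U,z;\gamma_{u,v})\phi(z),\qquad Q_U=\capa_U(\gamma_{u,v}).
\]
We call $F_U$ the flux through $U$. It is non-negative and additive in $U$. Write $W=\phi(u)\phi(v)$. Conditioning on $\mc H_{u,v}$ in \eqref{eq:CM} gives
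\begin{equation}\label{eq:shift}
\E\big[We^{tF_U-t^2Q_U/2};u\lra v\big]=\E^{t,U}[W;u\lra v],\qquad U\subset A^u,\ t\in\R.
\end{equation}

\section{Entropic repulsion along explored paths}\label{sec:rep}

To use \eqref{eq:shift}, we need to bound $Q_U$ in terms of $F_U$. We do this in a setting that also covers Section~\ref{sec:piv}.

Let $K\supset\partial V$ be a compact subset of $\tilde V$ each of whose components meets $\partial V$. Let $\phi$ be a GFF off $K$, with boundary values in $[-\lambda,\lambda]$ on $\partial V$ and zero at the other boundary points of $K$. Every $z\in V\setminus K$ has four \emph{cables}. Each is either an edge to another vertex of $V\setminus K$, or a segment of length $\ell\le1$ ending on $K$. If $\ell<1$, the boundary value at its end is zero. Let $\kappa_z\ge4$ be the sum of the inverse lengths of the cables at $z$. We call a cable \emph{broken} if $\phi$ has a zero on it, and \emph{intact} otherwise. Let $\mc G$ be generated by the set of broken cables and the signs of $\phi$ on $V\setminus K$.

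\begin{proposition}\label{prop:rep}
There exists $C_0=C_0(\lambda)\ge1$ such that, for all $\mc G$-measurable weights $p_z\in[0,1]$,
\[
\E\Big[\exp\Big(\sum_{z\in V\setminus K}p_z\big(\tfrac14-C_0\kappa_z|\phi(z)|\big)\Big)\,\Big|\,\mc G\Big]\le1.
\]
In particular, $\E[\kappa_z|\phi(z)|\mid\mc G]\ge1/(4C_0)$ for every $z\in V\setminus K$.
\end{proposition}

Write $\xi_x=|\phi(x)|$, and let $V_*$ be the set of vertices of $V\setminus K$ with a broken cable. The main step is to show that, for $\mc G$-measurable $\alpha_x\in[0,4]$,
\begin{equation}\label{eq:expmom}
\E\Big[\exp\Big(\sum_{x\in V_*}\alpha_x\xi_x\Big)\,\Big|\,\mc G\Big]\le\exp\Big(C\sum_{x\in V_*}\alpha_x\Big).
\end{equation}
We first deduce the proposition from this bound.

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
By the reflection principle, the conditional density of $\xi$ given $\mc G$ is proportional to a product over cables. A broken cable $xy$ of length $\ell$ contributes $e^{-(\xi_x+\xi_y)^2/2\ell}$. An intact cable contributes
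\begin{equation}\label{eq:intact}
e^{-(\xi_x-\xi_y)^2/2}\big(1-e^{-2\xi_x\xi_y}\big)=2e^{-(\xi_x^2+\xi_y^2)/2}\sinh(\xi_x\xi_y).
\end{equation}
Let $b_z$ be the sum of $\xi_y$ over the broken cables $zy$. Given $\mc G$ and the other coordinates, the density of $\xi_z$ at $s>0$ is proportional to a non-decreasing function times $e^{-\kappa_zs^2/2-b_zs}$. On $[0,1/\kappa_z]$ the last factor lies between $e^{-1-b_z}$ and $1$. So for $\eps\le1$, the event $\{\kappa_z\xi_z\le\eps\}$ has conditional probability at most $\eps e^{1+b_z}$.

Let $\Sigma$ be a set of vertices of the same parity. The variables $\xi_z$, $z\in\Sigma$, are conditionally independent given $\mc G$ and the values at the other parity. By \eqref{eq:expmom},
\[
\PP(\kappa_z\xi_z\le\eps\text{ for all }z\in\Sigma\mid\mc G)\le(e\eps)^{|\Sigma|}\,\E\big[e^{\sum_{z\in\Sigma}b_z}\mid\mc G\big]\le(C\eps)^{|\Sigma|}.
\]
Fix $\eps\le1/2$ with $C\eps\le1/4$. For $j=0,1$, let $Y_j$ be the sum of $p_z(\one_{\kappa_z\xi_z\le\eps}-\frac12)$ over the vertices of parity $j$. Using $e^p\le1+2p$ on $[0,1]$ and expanding the product, we get
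\[
\E[e^{Y_j}\mid\mc G]\le\prod_z e^{-p_z/2}(1+p_z/2)\le1.
\]
With $C_0=1/(2\eps)$, the exponent in the proposition is at most $(Y_0+Y_1)/2$. The Cauchy--Schwarz inequality gives the first assertion, and Jensen's inequality gives the second.
\end{proof}

The proof of \eqref{eq:expmom} adapts the entropic repulsion argument of Ding and Li \cite{DL}, which is also used in \cite[Section~4.1]{DWW}.

\begin{proof}[Proof of \eqref{eq:expmom}]
For each $x\in V_*$ and each broken cable at $x$, call the segment from $x$ to the first zero a \emph{stub}. Let $\nu$ be the law of $\xi$ given $\mc G$ and the lengths of all stubs. By the formula for the first passage density of Brownian motion, the density of $\nu$ is proportional to the product of the factors \eqref{eq:intact} and of one factor $\xi_xe^{-\xi_x^2/2s}$ for each stub of length $s$ at $x$.

The function $\log(1-e^{-2xy})$ is concave on $(0,\infty)^2$, because it is a concave increasing function of $\log x+\log y$. So $\nu$ is a log-concave perturbation of a Gaussian measure whose quadratic form is at least $\sum_{x\in V_*}\xi_x^2$. The same is true of every exponential tilt of $\nu$. By the Brascamp--Lieb inequality \cite[Theorem~5.1]{BL}, a log-concave perturbation does not increase the variance of a linear functional. Thus $\sum\alpha_x\xi_x$ has variance at most $\sum\alpha_x^2$ under every tilt, and
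\[
\log\E_\nu\big[e^{\sum\alpha_x\xi_x}\big]\le\sum\alpha_x\E_\nu[\xi_x]+\tfrac12\sum\alpha_x^2.
\]

It remains to show that $\E_\nu[\xi_{x_0}]\le C$ for $x_0\in V_*$. Let $\mathfrak a$ be the potential kernel of $\Z^2$, extended linearly along edges. It satisfies $\Delta\mathfrak a=4\one_{\{0\}}$, $\mathfrak a(0)=0$ and $1+\mathfrak a(z)\ge\max\{1,c\log(2+|z|)\}$. Let $h=\beta(1+\mathfrak a(\cdot-x_0))$ with $\beta\ge\lambda$. Let $\phi'$ be the GFF on the union of the intact cables and the stubs, with boundary values $h$ at the ends of the stubs and on $\partial V$.

Let $\nu'$ be the law of the vertex values of $\phi'$ conditioned on $\phi'>0$ everywhere. The density $d\nu'/d\nu$ is proportional to a product of factors $\sinh(\xi_xh(y)/s)/\xi_x$, one for each stub $xy$, and $\sinh(\xi_xh(y))/\sinh(\xi_x\xi_y)$, one for each intact cable with $y\in\partial V$. These factors increase with $\xi_x$. Moreover $\partial_x\partial_y\log\sinh(xy)\ge0$, so $\nu$ satisfies the FKG inequality \cite{Preston}. Hence
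\[
\E_\nu[\xi_{x_0}]\le\E_{\nu'}[\xi_{x_0}]\le\frac{\E|\phi'(x_0)|}{\PP(\phi'>0\text{ everywhere})}.
\]
Let $G'$ be the covariance of $\phi'$. Since a stub ends within distance one of $x_0$, we have $G'(x_0,x_0)\le1$ and $G'(z,z)\le C\log(2+|z-x_0|)$. The mean of $\phi'$ is $h+4\beta G'(\cdot,x_0)\ge h$, so the numerator is at most $5\beta+1$.

For each vertex $z$ we have $\PP(\phi'(z)<h(z)/2)\le(2+|z-x_0|)^{-c\beta^2}$. If $\phi'\ge h/2$ at all vertices, the bridge on a segment $xy$ has a zero with probability at most $e^{-h(x)h(y)/2}$. For a large constant $\beta$, these bounds sum to less than $1/2$. So the denominator is at least $1/2$.
\end{proof}

Let $U$ be a multiset in $V\setminus K$ in which each vertex occurs at most as many times as it has cables to $K$. Let $\gamma\subset V\setminus K$ be a set of vertices at which $\phi>0$. Assume that both are $\mc G$-measurable, and set
\[
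w_z=\Hm(U,z;K\cup\gamma),\qquad F=\sum_{z\in\gamma}w_z\phi(z),\qquad Q=\sum_{z\in\gamma}w_zG_K(z,U).
\]
For $K=\partial V$, this includes the pairs $(F_U,Q_U)$ of Section~\ref{sec:low}.

\begin{corollary}\label{cor:QF}
We have $\E[e^{Q/16-C_0F}\mid\mc G]\le1$. Consequently, with $t_0=1/(16C_0)$,
\begin{equation}\label{eq:Xi}
e^{t_0F/2}=e^{t_0F-t_0^2Q/2}\,\Xi,\qquad\text{where }\E[\Xi\mid\mc G]\le1.
\end{equation}
\end{corollary}

\begin{proof}
The probability of being killed at the end of a given cable of length $\ell$ from $x$ to $K$, starting from a vertex $y$, is $G_K(y,x)/\ell$. Hence $G_K(y,U)\le1$. If $z$ has $k$ cables to $K$, a decomposition over the cables at $z$ gives
\begin{equation}\label{eq:four}
\max\{w_z,\ \kappa_zG_K(z,U)\}\le k+\sum_{y\sim z,\ y\notin K}G_K(y,U)\le4.
\end{equation}
Thus $p_z=\one_{z\in\gamma}w_z/\kappa_z$ lies in $[0,1]$, and we have $Q\le4\sum p_z$ and $F=\sum p_z\kappa_z\phi(z)$. Proposition~\ref{prop:rep} gives the first assertion. The second follows from Jensen's inequality, since $\Xi=e^{8t_0^2(Q/16-C_0F)}$ and $8t_0^2\le1$.
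\end{proof}

\section{Concentration of the flux}\label{sec:flux}

In this section and the next, $\phi$ has zero boundary condition. Let $F^l_{u,v}=F_{A^u}$ and $F^r_{u,v}=F_{B^v}$ be the two fluxes of $\gamma_{u,v}$, and set
\[
m=\sqrt{2/\pi}\;n.
\]

\begin{proposition}\label{prop:conc}
For every integer $k\ge1$,
\[
\sum_{u\in A,\,v\in B}\E\big[|F^l_{u,v}-m|^k+|F^r_{u,v}-m|^k;\,u\lra v\big]\le C_kn^{k/2}.
\]
\end{proposition}

By symmetry it suffices to treat $F^l_{u,v}$. Fix $u$ and $v$, and write $\|Z\|_k^k=\delta^{-2}\E[|Z|^k;u\lra v]$. By Lemma~\ref{lem:basic}(d),
\begin{equation}\label{eq:W}
\|1\|_1\le C,\qquad\|W^{-1}\|_1\le C,\qquad\|W\|_k\le C_k.
\end{equation}

\subsection{A priori bounds}

Split $A^u$ into the $O(n)$ blocks $U_j=\{x\in A^u:2^j\le1+|x-u|<2^{j+1}\}$.

\begin{lemma}\label{lem:apriori}
We have $\|F_{U_j}\|_k\le C_k$ for all $j$, and $\|F_U\|_k+\|Q_U\|_k\le C_kn$ for all $U\subset A^u$.
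\end{lemma}

\begin{proof}
Let $U=U_j$. Under $\E^{t_0,U}$, let $K$ be the closure of the positive clusters of the boundary vertices with value $t_0$. By Lemma~\ref{lem:basic}(b),
\[
\E^{t_0,U}[W\one_{u\lra v}\mid\mc F_K]\le W\one_{u,v\in K}+G_K(u,v)=\E^{t_0,U}[W\mid\mc F_K].
\]
By \eqref{eq:G1} and \eqref{eq:G2}, $G(u,U)\le C2^{-j}$ and $G(v,U)\le C2^j\delta^2$. So \eqref{eq:shift} gives
\[
\E\big[We^{t_0F_U-t_0^2Q_U/2};u\lra v\big]\le G(u,v)+t_0^2G(u,U)G(v,U)\le C\delta^2.
\]
By \eqref{eq:Xi}, \eqref{eq:W} and H\"older's inequality,
\[
\|e^{t_0F_U/6}\|_1^3\le\|We^{t_0F_U-t_0^2Q_U/2}\|_1\,\|\Xi\|_1\,\|W^{-1}\|_1\le C.
\]
This proves the first bound. Summing over blocks gives $\|F_U\|_k\le C_kn$ for any $U\subset A^u$. Finally, Corollary~\ref{cor:QF} gives $\|(Q_U/16-C_0F_U)^+\|_k\le C_k$.
\end{proof}

\subsection{The Laplace transform}

We use the scales
\[
T=e^{(\log n)^2},\qquad r=T^{20},\qquad D=\frac1{\delta T},\qquad R=\frac D{T^2}.
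\]
Note that $T$ grows faster than any power of $n$ and more slowly than any power of $1/\delta$. Suppose that $u$ is at distance at least $D$ from the top and bottom sides. For the rest of Section~\ref{sec:flux} we use coordinates in which the left side lies on $\R$, the rectangle lies in $\overline\HH$, $u=i$, and $A^u$ consists of points $k+i$ with $k\ge0$. Let
\[
I=\{k+i:rT\le k\le R/T\},\qquad J=\{k+i:-D/2\le k\le0\},\qquad m_I=\sqrt{2\pi}\,G(I,J).
\]
By (R1) and (R2), $G(k+i,J)=\frac1{\pi k}+O(k^{-2}+D^{-1})$ for $k+i\in I$. Therefore
\begin{equation}\label{eq:mI}
m_I=m+O(\log T).
\end{equation}
We claim that, uniformly in $0\le t\le1$,
\begin{equation}\label{eq:laplace}
\E\big[We^{-tF_I-t^2Q_I/2};u\lra v\big]=\tfrac12G(u,v)e^{-tm_I}+O(\delta^2n/T).
\end{equation}
We first show that this implies the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
Let $u$ be as above. Put $Z=F_I-m_I$ and
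\[
\Lambda(t)=\delta^{-2}\E\big[We^{-tZ-t^2Q_I/2};u\lra v\big].
\]
On $[0,1/n]$, \eqref{eq:laplace} gives $\Lambda(t)=\Lambda(0)+O(n/T)$. Define the Hermite polynomials $P_k$ by $e^{tx-t^2y/2}=\sum_kP_k(x,y)t^k/k!$. Then
\[
\Lambda^{(k)}(t)=(-1)^k\delta^{-2}\E\big[WP_k(Z+tQ_I,Q_I)e^{-tZ-t^2Q_I/2};u\lra v\big].
\]
The exponential is bounded for $t\in[0,1/n]$, since $Z\ge-m_I$. So Lemma~\ref{lem:apriori} and \eqref{eq:W} give $|\Lambda^{(k)}|\le C_kn^k$ there. Taking the $k$-th forward difference at $0$ with step $s=n^{-k-1}$, we obtain
\[
|\Lambda^{(k)}(0)|\le C_k\big(s^{-k}n/T+sn^{k+1}\big)\le C_k.
\]
By homogeneity, $x^{2k}\le2P_{2k}(x,y)+C_ky^k$ for all $x\in\R$ and $y\ge0$. It follows that
\[
\|WZ^{2k}\|_1\le2\Lambda^{(2k)}(0)+C_k\|WQ_I^k\|_1\le C_kn^k,
\]
and hence $\|Z\|_k^{2k}\le\|WZ^{2k}\|_1\|W^{-1}\|_1\le C_kn^k$.

The set $A^u\setminus I$ is covered by $O(\log T)$ blocks. By Lemma~\ref{lem:apriori} and \eqref{eq:mI}, we conclude that $\|F^l_{u,v}-m\|_k\le C_k\sqrt n$. There are $O(\delta^{-2})$ pairs $(u,v)$. Only $O(\delta^{-2}/T)$ of them have $u$ within distance $D$ of the top or bottom, and for these we use $\|F^l_{u,v}-m\|_k\le C_kn$. Summing over all pairs completes the proof.
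\end{proof}

The proof of \eqref{eq:laplace} uses the following lemma, which is the source of the constant $\sqrt{2\pi}$. It is proved in Section~\ref{sec:conf}.

\begin{lemma}\label{lem:conf}
Let $K\subset\tilde V\cap\{r\le|z|\le R\}$ be compact, and suppose that each component of $K$ contains a point of $I-i$. Then
\[
G_K(u,v)=G(u,v)e^{-\pi\capa_J(K)}+O(\delta^2n/T).
\]
If moreover $K$ meets $J$, then $e^{-\pi\capa_J(K)}\le C/T$.
\end{lemma}

\begin{proof}[Proof of \eqref{eq:laplace}]
We may assume $t>0$. Under $\E^{-t,I}$, let $K$ be the closure of the negative clusters of $I-i$. By \eqref{eq:shift} and Lemma~\ref{lem:basic}(b), the left side of \eqref{eq:laplace} equals $\frac12\E^{-t,I}[G_K(u,v)]$.

Let $U\subset A$ and $\theta>0$. We compute $\E^{-t,I}[e^{\theta\phi(U)}]$ directly and also by conditioning on $\mc F_K$. This gives
\begin{equation}\label{eq:LW}
\E^{-t,I}\big[e^{\theta\phi(U\cap K)-\theta^2\capa_U(K)/2}\big]=e^{-\theta tG(I,U)},\qquad\text{where }\phi(U\cap K)\le0.
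\end{equation}
This is a Laplace transform version of the hitting time identities in \cite{LW,DW}.

We next show that $K\subset\{r\le|z|\le R\}$ with probability $1-O(1/T)$. If this inclusion fails, $K$ contains a lattice path $K'\subset V^o$ crossing the half-annulus $\{\rho\le|z|\le2\rho\}$, where $\rho=r$ or $\rho=R/2$. Take $U=\{k+i:\rho/2\le|k|\le4\rho\}$. Then $G(\cdot,U)\ge c$ on $K'$. Start the walk from $k+i$ with $|k-3\rho/2|\le\rho/10$. By (R2) and the invariance principle, with probability at least $c/\rho$ it stays well inside the half-annulus until it hits the negative axis. Such a walk meets $K'$. Thus $\Hm(U,K';K')\ge c$ and $\capa_U(K)\ge c$. By \eqref{eq:LW} with $\theta=1$, this has probability at most $CG(I,U)$. By \eqref{eq:G1}, $G(I,U)\le C/T$ for both values of $\rho$.

When the inclusion holds, the two assertions of Lemma~\ref{lem:conf} give
\[
G_K(u,v)=G(u,v)e^{\sqrt{2\pi}\,\phi(J\cap K)-\pi\capa_J(K)}+O(\delta^2n/T).
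\]
When it fails, the two main terms still lie in $[0,C\delta^2]$. We take expectations and apply \eqref{eq:LW} with $U=J$ and $\theta=\sqrt{2\pi}$.
\end{proof}

\subsection{A conformal identity}\label{sec:conf}

Lemma~\ref{lem:conf} is a quantitative lattice version of two formulas from conformal restriction. Let $g$ be the conformal map that removes $K$. A Brownian excursion from $0$ to $\infty$ avoids $K$ with probability $g'(0)$ \cite{Virag}, and the measure of the excursions from the negative axis to itself that hit $K$ is proportional to $-\log g'(0)$ \cite{Werner}. We derive what we need directly.

\begin{proof}[Proof of Lemma~\ref{lem:conf}]
Suppose first that $K\subset\{\arg z\le\pi-1/T\}$. Let $g$ be the conformal map from the unbounded component of $\HH\setminus K$ onto $\HH$ with $g(z)-z\to0$ at infinity. It extends analytically across $(-\infty,r)$. We claim that
\begin{equation}\label{eq:two}
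G_K(u,v)=G(u,v)g'(0)+O(\delta^2/T),\qquad\pi\capa_J(K)=-\log g'(0)+O(n/T).
\end{equation}
This proves the lemma in the present case, since $K$ does not meet $J$.

In the remaining case, $K$ contains a path $K'$ from $I-i$, stopped at its first point $z_0$ with $\arg z_0=\pi-1/T$. Let $g$ now be the map associated with $K'$. The vertical segment from $z_0$ to $\R$, together with $K'$, separates $0$ from $\infty$. On this segment $\Im g\le\Im z\le|z_0|/T$. Brownian motion from $iy$ hits the segment before $\R$ with probability at most $Cy/|z_0|$. Hence $\Im g(iy)\le Cy/T$ for small $y$, and $g'(0)\le C/T$. By \eqref{eq:two} for $K'$ and monotonicity, $G_K(u,v)\le C\delta^2/T$ and $e^{-\pi\capa_J(K)}\le C/T$. So the lemma holds in this case too.
\end{proof}

\begin{proof}[Proof of \eqref{eq:two}]
Let $h_1=\Im g$ and $h_2=\frac1\pi\arg(g-g(0))$ on the unbounded component of $\HH\setminus K$, and let both be zero on the rest of $\HH$. We compare
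\[
\psi(z)=G(z,v)-G_K(z,v),\qquad\chi(z)=G(z,J)-G_K(z,J)
\]
with $G(u,v)\hat\psi$ and $\hat\chi$, where
\[
\hat\psi(z)=\Im z-h_1(z),\qquad\hat\chi(z)=\tfrac1\pi\arg z-h_2(z).
\]
The functions $\hat\psi$ and $\hat\chi$ are bounded and harmonic in $\HH\setminus K$, vanish on $\R$, and equal $\Im z$ and $\frac1\pi\arg z$ on $K$. Thus $0\le\hat\psi\le\min\{\Im z,R\}$ and $0\le\hat\chi\le1$, and $\hat\chi(z)\le CR\,\Im z/|z|^2$ for $|z|\ge2R$. We extend both to the lower half-plane by odd reflection. Since $\hat\chi=\frac1\pi\Im\log\frac z{g(z)-g(0)}$ near the negative axis,
\[
\partial_y\hat\psi(0)=1-g'(0),\qquad\int_{-\infty}^0\partial_y\hat\chi(x)\,dx=-\tfrac1\pi\log g'(0).
\]
The function $\hat\psi$ is harmonic in the disc of radius $r$ about $0$. For $x\le0$, the function $\hat\chi$ is harmonic in the disc of radius $c(|x|+r)/T$ about $x$, so its second derivatives near $x$ are $O(T^2(|x|+r)^{-2})$. Therefore
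\begin{equation}\label{eq:cont}
\hat\psi(u)=1-g'(0)+O(1/r),\qquad\hat\chi(J)=-\tfrac1\pi\log g'(0)+O(T^2/r+R/D).
\end{equation}

Let $\mc W=\{z\in V^o:\dist(z,K)\le|z|^{3/4}\}$. A point $z\in\mc W$ satisfies $r/2\le|z|\le2R$ and $\arg z\le\pi-1/(2T)$. The disc of radius $|z|/(10T)$ about $z$ thus misses $J$ and the negative axis. By (R3), both the walk and planar Brownian motion leave this disc before hitting $K\cup\R$ with probability at most $C(T|z|^{-1/4})^{1/2}\le CT^{-2}$. Using \eqref{eq:G2}, we get
\[
h_1(z)+\delta^{-2}G_K(z,v)\le C|z|T^{-2},\qquad h_2(z)+G_K(z,J)\le CT^{-2}.
\]
By \eqref{eq:G2}, (R1) and (R2), we also have
\[
G(z,v)=G(u,v)\Im z+O(\delta^3|z|^2),\qquad G(z,J)=\tfrac1\pi\arg z+O(T/|z|+|z|/D).
\]
Let $e_1=\psi-G(u,v)\hat\psi$ and $e_2=\chi-\hat\chi$. The last two displays give
\begin{equation}\label{eq:nearK}
|e_1(z)|\le C\delta^2|z|T^{-2},\qquad|e_2(z)|\le CT^{-2},\qquad z\in\mc W.
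\end{equation}
Both $e_1$ and $e_2$ vanish on $\partial V\cap\R$. On the other three sides $\psi=\chi=0$ and $|z|\ge D$, so the bounds \eqref{eq:nearK} hold there as well.

At $z\in V^o\setminus\mc W$, the functions $\psi$ and $\chi$ are discrete harmonic, while $\hat\psi$ and $\hat\chi$ are harmonic in a disc of radius $c(|z|+r)^{3/4}$. Taylor expansion to fourth order gives
\[
|\Delta e_1(z)|\le C\delta^2(|z|+r)^{-2},\qquad|\Delta e_2(z)|\le C(|z|+r)^{-3}.
\]
Let $\sigma$ be the hitting time of $\mc W\cup\partial V$ by $S$. By optional stopping,
\[
|e_j(x)|\le\E_x|e_j(S_\sigma)|+\sum_{z\in V^o\setminus\mc W}G(x,z)|\Delta e_j(z)|.
\]
By (R2),
\[
\E_u|S_\sigma|\le Cn,\qquad\sum_{x\in J}\PP_x(S_\sigma\notin\R)\le\sum_{x\in J}\frac{CT}{|x|+r}\le CTn.
\]
Since $G(u,z)\le C/|z|$ and $G(J,z)\le1$, we conclude that
\[
|e_1(u)|\le C\delta^2(nT^{-2}+1/r),\qquad|e_2(J)|\le C(n/T+1/r).
\]
As $\chi(J)=\capa_J(K)$, these bounds and \eqref{eq:cont} prove \eqref{eq:two}.
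\end{proof}

\section{Asymptotics of crossing probabilities}\label{sec:cross}

Let $\mc N$ be the number of crossing clusters and $p=\PP(\mc N\ge1)$. For a crossing cluster $\mc C$, write $X=\phi(\mc C\cap A)$ and $Y=\phi(\mc C\cap B)$. Sums over $\mc C$ run over crossing clusters.

Fix $\eps\in(0,1/2)$. Let $\mathfrak B_{u,v}$ be the event that $u\lra v$ and $|F^l_{u,v}-m|+|F^r_{u,v}-m|>n^{1/2+\eps}$. Proposition~\ref{prop:conc} with $k$ large gives
\begin{equation}\label{eq:bad}
\sum_{u,v}\E\big[(m+F^l_{u,v}+F^r_{u,v})^2;\mathfrak B_{u,v}\big]\le C_\eps n^{-3}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first compute $G(A,B)$. On $V^o$, $G(\cdot,B)$ is the harmonic measure of the right side. Let $\theta_k=k\pi/M$, and define $\alpha_k>0$ by $\cosh\alpha_k+\cos\theta_k=2$. Then $\alpha_k\ge c\theta_k$ and $\alpha_k=\theta_k+O(\theta_k^3)$. Separation of variables gives
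\[
G(A,B)=\sum_{k<M,\ k\text{ odd}}\frac2M\cot^2\Big(\frac{\theta_k}2\Big)\frac{\sinh\alpha_k}{\sinh(N\alpha_k)}=\Gamma+O(\delta),\qquad
\Gamma=\frac8\pi\sum_{k\text{ odd}}\frac1{k\sinh(k\pi L)}.
\]
In $R_L$, $\Gamma$ is the integral over the left side of the normal derivative of the harmonic measure of the right side. This quantity is conformally invariant, so
\[
\Gamma=\frac1\pi\int_{\varphi(a)}^{\varphi(b)}\int_{\varphi(c)}^{\varphi(d)}\frac{dy\,dx}{(y-x)^2}=\frac1\pi\log\frac1{1-q}.
\]

Let $\mathfrak E_{u,v}$ be the event that $u\lra v$ and that $u$ and $v$ are the lowest vertices of their cluster $\mc C$ in $A$ and in $B$. Then $\mc N=\sum_{u,v}\one_{\mathfrak E_{u,v}}$. A vertex of $A$ below $u$, or of $B$ below $v$, belongs to $\mc C$ exactly when a positive path inside $H(\gamma_{u,v})$ joins it to $\gamma_{u,v}\cap V^o$. Hence $\mathfrak E_{u,v}\in\mc H_{u,v}$. On this event,
\[
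F^l_{u,v}F^r_{u,v}+G_{\gamma_{u,v}}(A^u,B^v)=\E[\phi(A^u)\phi(B^v)\mid\mc H_{u,v}]=\E[XY+G_{\overline{\mc C}}(A^u,B^v)\mid\mc H_{u,v}],
\]
where the second equality follows by conditioning further on $\mc C$. Both Green's function terms lie in $[0,G(A,B)]$. By Lemma~\ref{lem:basic}(b) and \eqref{eq:bad},
\begin{align*}
\tfrac12G(A,B)=\E\sum_{\mc C}XY&=\sum_{u,v}\E[F^l_{u,v}F^r_{u,v};\mathfrak E_{u,v}]+O(\E\mc N)\\
&=\big(m^2+O(n^{3/2+\eps})\big)\E\mc N+O(n^{-3}).
\end{align*}
Since $m^2=2n^2/\pi$, we obtain
\begin{equation}\label{eq:EN}
\E\mc N=\frac{\pi\Gamma}{4n^2}\big(1+O(n^{-1/2+\eps})\big).
\end{equation}

It remains to compare $p$ with $\E\mc N$. Reveal the sign clusters of the vertices of $A$ one at a time, and stop when $k$ crossing clusters have been found. The remaining field has zero boundary values. By Lemma~\ref{lem:basic}(c), it has a crossing cluster with probability at most $2p$. Thus $\PP(\mc N\ge k+1)\le2p\,\PP(\mc N\ge k)$. Since $p\le\E\mc N=O(n^{-2})$, it follows that
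\begin{equation}\label{eq:unique}
\E[\mc N;\mc N\ge2]=O(p^2).
\end{equation}
Together with \eqref{eq:EN}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Uniqueness follows from \eqref{eq:unique}. As $\tilde\phi_\delta=2\phi$, the vector in the theorem is $(X/m,Y/m)$. For $\alpha,\beta\ge0$, set
\[
\mc L(\alpha,\beta)=p^{-1}\E\sum_{\mc C}e^{-\alpha X/m-\beta Y/m}.
\]
By \eqref{eq:unique}, it suffices to show that $\mc L(\alpha,\beta)\to(1+\alpha)^{-1}(1+\beta)^{-1}$. We know that $\mc L(0,0)\to1$.

Let $\alpha>0$, $f_1(x)=e^{-\alpha x/m}\one_{x>0}$ and $f_2(y)=e^{-\beta y/m}\one_{y>0}$. On $\{u\lra v\}$, let $X^{<u}$, $X^{\le u}$ and $X^{\ge u}$ be the parts of the sum $X$ taken over the indicated heights, and similarly for $Y$. Define
\[
w_{u,v}=\big(f_1(X^{\le u})-f_1(X^{<u})\big)\big(f_2(Y^{\le v})-f_2(Y^{<v})\big)\one_{u\lra v}.
\]
This variable is $\mc H_{u,v}$-measurable. Over the pairs $(u,v)$ in one cluster, $\sum w_{u,v}=f_1(X)f_2(Y)$ and $\sum|w_{u,v}|\le4$. By Lemma~\ref{lem:basic}(a), $\E[X^{\ge u}\mid\mc H_{u,v}]=F^l_{u,v}$. So \eqref{eq:bad} gives
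\[
\sum_{u,v}\E[w_{u,v}X^{\ge u}]=\sum_{u,v}\E[w_{u,v}F^l_{u,v}]=mp\,\big(\mc L(\alpha,\beta)+o(1)\big).
\]
On the other hand, summation by parts in each cluster gives
\[
\sum_{u,v\in\mc C}w_{u,v}X^{\ge u}=f_2(Y)\sum_{x\in\mc C\cap A}\phi(x)f_1(X^{\le x})=f_2(Y)\int_0^Xe^{-\alpha s/m}\,ds+O\big(\max_A|\phi|\big).
\]
The variances on $A$ are at most one and $\mc N\le M$. Hence $\E[\mc N\max_A|\phi|]\le C\sqrt n\,\E\mc N+\delta=o(mp)$. Comparing the two displays, we find
\[
\mc L(0,\beta)-\mc L(\alpha,\beta)=\alpha\mc L(\alpha,\beta)+o(1).
\]
By symmetry, $\mc L(0,0)-\mc L(0,\beta)=\beta\mc L(0,\beta)+o(1)$. These two relations give the required limit.
\end{proof}

\section{Existence of closed pivotal edges}\label{sec:piv}

In this section we prove Theorem~\ref{thm:piv}. We keep the letter $\lambda$ for the boundary value of $\phi$. Let $\mc K^l$ and $\mc K^r$ be the closures of the unions of the positive clusters of the left and right sides. Let $\mc K^-$ be the closure of the union of the negative clusters of the top and bottom. We work on the event that there is no crossing. On this event, the closed pivotal edges are almost surely the edges joining a vertex of $\mc K^l$ to a vertex of $\mc K^r$.

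A \emph{near-crossing} is a crosscut with exactly one closed edge. The closed edges of near-crossings are exactly the closed pivotal edges. The lower envelope of two near-crossings passes between $\mc K^l$ and $\mc K^r$ an odd number of times, so it uses exactly one of their closed edges. Hence, among the near-crossings whose closed edge lies in a given region, there is a lowest one $\eta$ if there are any. The event $\{\eta=\eta_0\}$ is determined by the field on $H(\eta_0)$. We write $\gamma=\eta\cap\mc K^r\cap V^o$.

\subsection{The upper bound}

By the reflection symmetries, it suffices to bound the probability of the event $\mathfrak P$ that some closed pivotal edge has its midpoint in the lower left quarter of the rectangle. Condition on $\mc F_K$, where $K=\mc K^l\cup\partial V$. The event $\mathfrak P$ is then increasing in the remaining field. So, as in \cite[Section~5]{DWW}, we may raise the boundary values on the top and bottom to zero. In this subsection $\PP$ and $\E$ refer to the resulting field, and we use the notation of Section~\ref{sec:rep}.

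Let $\mc E$ be the set of cables $e$ that join a vertex $x_e\notin K$ with $\Re x_e\le3N/4$ to $\mc K^l$. Let $\ell_e$ be the length of $e$, and put
\[
Z=\sum_{e\in\mc E}\ell_e^{-1}\phi(x_e)\one_{x_e\in\mc K^r}.
\]
By Lemma~\ref{lem:basic}(a), $\E Z=\lambda\sum_{v\in B}\sum_{e\in\mc E}G_K(v,x_e)/\ell_e$. The inner sum is the probability that the walk from $v$ is killed through a cable of $\mc E$, which is $O(\delta)$ by (R2). Thus $\E Z\le C$.

On $\mathfrak P$, let $\eta$ be the lowest near-crossing whose closed edge has its midpoint in the lower left quarter. For $z\in\gamma$, let
\[
p_z=\kappa_z^{-1}\sum_{e\in\mc E:\ x_e\text{ on or above }\eta}\ell_e^{-1}\Hm(x_e,z;K\cup\gamma).
\]
We claim that
\begin{equation}\label{eq:escape}
\sum_{z\in\gamma}p_z\ge cn\qquad\text{on }\mathfrak P.
\end{equation}
Assume this for now. We condition on the field on $H(\eta)$ and apply Lemma~\ref{lem:basic}(a), and then use the last assertion of Proposition~\ref{prop:rep}. This gives
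\[
C\ge\E Z\ge\E\Big[\sum_{z\in\gamma}p_z\kappa_z\phi(z);\mathfrak P\Big]\ge cn\,\PP(\mathfrak P),
\]
which is the upper bound in Theorem~\ref{thm:piv}.

\begin{proof}[Proof of \eqref{eq:escape}]
Consider the network formed by the cables whose interiors lie strictly above $\eta$. Give conductance one to the cables incident to $\gamma$, and conductance $1/\ell$ to any other cable of length $\ell$. Its boundary nodes are those in $\gamma\cup K$. Let $\mc D$ be its Dirichlet form.

Let $z_0\in\gamma$ be the endpoint of the closed edge, and let $\rho=\lfloor(N\wedge M)/20\rfloor$. Define $\vartheta(z)=\min\{1,(2-|z-z_0|_\infty/\rho)^+\}$. The support of $\vartheta$ avoids the top and right sides, and no cable of the network ends on the bottom. So every boundary node in this support lies in $\gamma$ or is the end of a cable of $\mc E$. Let $f_1$ and $f_2$ be the harmonic extensions of $\vartheta\one_\gamma$ and $\vartheta\one_{\mc K^l}$. By the Dirichlet principle,
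\[
\mc D(f_1+f_2)\le\mc D(\vartheta)\le C.
\]

For $2\le k\le\rho$, consider the square circuit $\{|z-z_0|_\infty=k\}$. A curve in the region above $\eta$, from the midpoint of the closed edge to the top side, crosses this circuit an odd number of times. Hence some arc of the circuit in that region has its two ends on different sides of the curve, and so joins $\gamma$ to $\mc K^l$. Stop this arc at its first point in $\mc K^l$. It then consists of at most $8k$ cables, each of conductance at least one, and $f_1-f_2$ changes from $1$ to $-1$ along it. The arcs for different $k$ are disjoint, so $\mc D(f_1-f_2)\ge\sum_{k=2}^\rho\frac1{2k}$. Summation by parts now gives
\[
\sum_{z\in\gamma}\vartheta(z)\sum_yf_2(y)=-\mc D(f_1,f_2)=\tfrac14\big(\mc D(f_1-f_2)-\mc D(f_1+f_2)\big)\ge cn,
\]
where $y$ runs over the neighbors of $z$ in the network.

Finally, fix $z\in\gamma$ with $\vartheta(z)>0$. Suppose it has $j$ cables to $\mc K^l$, whose inverse lengths sum to $s\ge j$. For each neighbor $y\in V\setminus K$ strictly above $\eta$, take the probability that the walk from $y$ is killed through $\mc E$ before hitting $\gamma$. Let $w\le4-j$ be the sum of these probabilities. By reversibility,
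\[
p_z=\frac{s+w}{s+4-j}\ge\frac{j+w}4\ge\frac14\sum_yf_2(y).
\]
Summing over $z$ proves the claim.
\end{proof}

\subsection{The lower bound}

Now let $\mathfrak P$ be the event that there exists a closed pivotal edge. We use the following fact, proved in \cite[Sections~3.2 and~4.3]{DWW}: with probability at least $c$, there is no crossing and $\mc K^-$ has no vertex in the strip $\{|\Im z-M/2|\le M/5\}$. If in addition $\mc K^l$ meets $B$, then $\mathfrak P$ occurs. So we may assume that $\PP(\mathfrak A)\ge c$, where $\mathfrak A$ is the event above intersected with $\{\mc K^l\cap B=\emptyset\}$.

Let $K=\mc K^l\cup\mc K^-\cup\partial V$. On $\mathfrak A$, write $\PP^K$ and $\E^K$ for the law of the field given $\mc F_K$. Its boundary values are $\lambda$ on the right side and zero elsewhere. Let $\mc E$ now be the set of edges $e$ that join a vertex $x_e\notin K$ to a vertex of $\mc K^l$. Set
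\[
Z=\sum_{e\in\mc E}\phi(x_e)\one_{x_e\in\mc K^r},\qquad\mu=\E^K[Z]=\lambda\sum_{e\in\mc E}G_K(B,x_e).
\]
The lower bound in Theorem~\ref{thm:piv} follows from the two estimates
\begin{gather}
\PP^K(\mathfrak P)\ge c\,(\mu\wedge1)/n-\delta\qquad\text{on }\mathfrak A,\label{eq:low1}\\
\E[\mu\wedge1;\mathfrak A]\ge c\,\PP(\mathfrak A).\label{eq:low2}
\end{gather}

\begin{proof}[Proof of \eqref{eq:low1}]
On $\mathfrak P$, let $\eta$ be the lowest near-crossing, and let $\mc E_\eta$ be the set of edges of $\mc E$ on or above $\eta$. We first show that, given $\mc F_K$, the set $\mc E_\eta$ is determined by the closed edge $e$ of $\eta$. In particular it has $O(\delta^{-2})$ possible values.

Write $\eta=(\eta_l,e,\eta_r)$. An edge with an endpoint in $\mc K^l$ is joined to $\eta_l$ or to the left side by a path in $\mc K^l$, and this path avoids $\eta_r$. Whether that edge lies above, on or below $\eta$ therefore depends only on $(\eta_l,e)$. Suppose now that two configurations agreeing on $K$ have lowest near-crossings $(\eta_l,e,\eta_r)$ and $(\eta_l',e,\eta_r')$. In the first configuration $(\eta_l',e,\eta_r)$ is a near-crossing. So $\eta_l'$ lies on or above $(\eta_l,e,\eta_r)$, and hence on or above $(\eta_l,e,\eta_r')$. The latter is a near-crossing of the second configuration, so $\eta_l'$ also lies on or below it. Thus $\eta_l'=\eta_l$, as required.

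Define $F$ and $Q$ as in Corollary~\ref{cor:QF}, with $U=(x_e)_{e\in\mc E_\eta}$. The variable $Z$ vanishes off $\mathfrak P$, and all closed pivotal edges belong to $\mc E_\eta$. Given the field on $H(\eta)$, the mean of $Z$ is $F$ plus the contribution of the right side, which lies in $[0,\mu]$. Hence
\begin{equation}\label{eq:muF}
\mu\le\E^K[F+\mu;\mathfrak P].
\end{equation}

For a fixed $\mc E'\subset\mc E$, the variable $\sum_{e\in\mc E'}\phi(x_e)$ is Gaussian with mean at most $\mu$. On $\{\mc E_\eta=\mc E'\}$, revealing $H(\eta)$ reduces its variance by $Q$ and makes its mean at least $F$. Therefore
\[
\E^K\big[e^{t_0F-t_0^2Q/2};\mathfrak P,\ \mc E_\eta=\mc E'\big]\le e^{t_0\mu}.
\]
We sum over the possible values of $\mc E_\eta$ and apply \eqref{eq:Xi} with the Cauchy--Schwarz inequality. This gives $\E^K[e^{t_0F/4};\mathfrak P]\le C\delta^{-1}e^{t_0\mu/2}$. Splitting according to whether $F\le C(n+\mu)$, with $C$ large, we get
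\[
\E^K[F;\mathfrak P]\le C(n+\mu)\PP^K(\mathfrak P)+\delta.
\]
Together with \eqref{eq:muF}, this proves \eqref{eq:low1}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:low2}]
Work on $\mathfrak A$. From each $v\in B$ with $|\Im v-M/2|\le M/20$, run a simple random walk until it is adjacent to a vertex of $\mc K^l$. Let $\alpha_x$ be the expected number of these walks that stop at $x$ without having left $V^o\cap\{|\Im z-M/2|\le M/10\}$. Every vertex of $A$ is adjacent to $\mc K^l$, so (R2) and the invariance principle give $\sum_x\alpha_x\ge c$. The walks counted by $\alpha_x$ use no edge that meets $K$. Thus
\[
G_K(B,x)\ge\alpha_xG_K(x,x)\ge\alpha_x/\kappa_x.
\]
With $\bar\alpha_x=\alpha_x/\sum_y\alpha_y$, it follows that $\mu\wedge1\ge c\sum_x\bar\alpha_x/\kappa_x$.

If $\alpha_x>0$, then $G_K(x,x)\le4/\kappa_x$ as in \eqref{eq:four}, and $0\le\E^K[\phi(x)]\le4\lambda/\kappa_x$ by harmonicity. Hence $\E^K[\phi(x)^2]\le C/\kappa_x$, and
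\[
\E[\mu\wedge1;\mathfrak A]\ge c\,\E\Big[\sum_x\bar\alpha_x\phi(x)^2;\mathfrak A\Big].
\]
The event $\mathfrak A$ and the weights $\bar\alpha_x$ depend only on the vertex sets of $\mc K^l$ and $\mc K^-$. So they are measurable with respect to the $\sigma$-field $\mc G$ of the unconditioned field. For that field, Proposition~\ref{prop:rep} gives $\E[\phi(x)^2\mid\mc G]\ge c$. This proves \eqref{eq:low2} and completes the proof of Theorem~\ref{thm:piv}.
\end{proof}

\end{document}
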